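\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand\tick{\mathtt{tick}}
\newcommand\Out[2]{\overline{#1}\langle #2\rangle}
\newcommand\PAR{\mathbin{\,|\,}}
\newcommand\leaf{\mathtt{leaf}}
\newcommand\node{\mathtt{node}}
\newcommand\spl{\mathit{split}}
\newcommand\mrg{\mathit{merge}}
\newcommand\Sort{\mathit{Sort}}
\newcommand\first{\mathrm{first}}
\newcommand\Tree{\mathsf{Tree}}
\newcommand\Val{\mathsf{Val}}
\newcommand\EE{\mathbb{E}}

\title{Timed Types with Ranges for the Logarithmic Span of Mergesort with Futures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel complexity, or span, of the mergesort that merges unbalanced binary search trees by recursive splitting and lets futures pipeline all the merges. Blelloch and Reid-Miller conjectured in the late 1990s that its expected span on a random input order is close to $O(\log n)$, perhaps $O(\log n\log\log n)$. We prove that it is $\Theta(\log n)$, in expectation and with high probability. The proof adapts the rely-guarantee reasoning of sized types with usages for the Pi-calculus. Every future is given a deadline that depends on a size, and the size we use is the interval of keys that the future stands for. Splitting preserves such deadlines exactly, and merging delays them by one step. As a consequence, a short randomized functional program with no arrays and no races sorts every input with optimal expected work and optimal span.
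\end{abstract}

\section{Introduction}

Pipelining is a standard way to speed up a parallel algorithm: each stage starts on the first part of its input while the previous stage is still producing the rest. Its best known use is Cole's mergesort~\cite{Cole88}, which runs in time $O(\log n)$ on a synchronous PRAM and follows a schedule designed by hand. Blelloch and Reid-Miller~\cite{BRM99} showed that \emph{futures} can often replace such schedules. One writes the obvious recursive program on trees, and every subtree is consumed as soon as it exists. The difficulty then moves to the analysis of the \emph{span} (or depth), which is the running time on unboundedly many processors.

This paper concerns the main case that they left open. They gave a pipelined merge of binary search trees, but could not obtain a simple mergesort of logarithmic span. In the conclusion of~\cite{BRM99} they conjectured that the mergesort built on this merge has expected span close to $O(\log n)$, perhaps $O(\log n\log\log n)$, where the average is over all input orders. Adding up the costs of the $\lg n$ levels of merges gives $O(\log^2 n)$, and we know of no better earlier bound for this algorithm. The obstacle is that splitting a tree can turn a deep node, which is produced late, into a root, which is needed early.

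We take our approach from the type system of Baillot, Ghyselen and Kobayashi~\cite{BGK21} for the span of $\pi$-calculus processes. There, each channel carries timing information that is parametrized by sizes. A process relies on the times promised for its inputs, and guarantees times for its outputs. A future is a channel that is used once, so the same reasoning applies, provided that we find the right notion of size. Depth and cardinality are natural candidates, but we use the \emph{range} of a subtree: the interval of keys delimited by its ancestors. Along every dependency of the program, ranges can only shrink. The analysis of the whole pipeline thus reduces to a question about nested random intervals.

\textbf{Contributions.}
(i) We give timed specifications of splitting and merging that are indexed by ranges, and derive a bound on the span for every input (Theorem~\ref{t:sound}).
(ii) We prove the conjecture with the optimal bound. On a random order, the span is $O(\log n)$ with high probability and at most $36\lg n+8$ in expectation (Theorem~\ref{t:main}). The bound $O(\log n)$ also holds for a slower reading of the code, in which results are copied back through the recursion (Theorem~\ref{t:relay}).
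(iii) We show that the expected number of comparisons is exactly that of quicksort, and we obtain a randomized sort with optimal work and span on every input. We also show that random priorities, as in treaps, cannot replace the random order.

\textbf{Paper outline.}
Sect.~\ref{s:calculus} presents the algorithm and its cost model, and Sect.~\ref{s:types} develops the types. Sect.~\ref{s:sound} proves the main theorem and gives examples, and Sect.~\ref{s:related} discusses related work. The remaining proofs are in the Appendix.

\section{Pipelined Mergesort with Semantics for Span}\label{s:calculus}

\subsection{Processes and Parallel Complexity}

We write programs in the $\pi$-calculus, with the timed semantics of~\cite{BG21,BGK21}. Processes are built from parallel composition $P\PAR Q$, channel creation $(\nu a)P$, input $a(\tilde y).P$, replicated input $!a(\tilde y).P$ (a \emph{server}), output $\Out{a}{\tilde e}$, conditionals, pattern matching and $\tick.P$. Values are keys, channel names, $\leaf$, and $\node(v,c_1,c_2)$, where $v$ is a key and $c_1,c_2$ are the channels on which the two subtrees will arrive.

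The annotated process $m:P$ stands for $P$ at time $m$. Nested annotations add up, and they distribute over $\PAR$ and $\nu$. Conditionals and matching take no time. The other reductions are
\[
\tick.P\Rightarrow 1:P
\qquad\quad
(m:a(\tilde y).P)\PAR(m':\Out{a}{\tilde e})\Rightarrow \max(m,m'):P[\tilde y:=\tilde e],
\]
and the same communication rule for a server, which remains available afterwards.

\begin{definition}[Span and Work]
The \emph{span} of a process is the largest time reached when it is reduced. Its \emph{work} is the number of ticks executed.
\end{definition}

\subsection{The Mergesort}

The input is a sequence $x_1,\dots,x_n$ of distinct keys, with $n\ge2$. Keys are only compared, so we may take them in $(0,1)$. A \emph{merge tree} is an ordered full binary tree whose leaves are the positions $1,\dots,n$ from left to right. We identify each node with its set of positions, called a \emph{block}, and we write $S=AB$ if $S$ has left child $A$ and right child $B$. The height of the merge tree is $h$, so $n\le 2^h$. The usual mergesort halves each block and has $h=\lceil\lg n\rceil$.

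Figure~\ref{f:code} gives the algorithm. The servers $\spl$ and $\mrg$ transcribe the merge of~\cite[Sect.~3.1]{BRM99}. The first divides a tree into the keys below and above $s$. The second keeps the root of its first argument and splits its second argument by that root. No rebalancing takes place. The full program consists of the two servers in parallel with $\Sort_{\{1,\dots,n\}}(r)$.

\begin{figure}[t]
\small
\[
\begin{array}{l}
!\spl(s,w,l,r).\,\tick.\,\mathtt{match}\ w\ \{\\
\quad \leaf\mapsto \Out{l}{\leaf}\PAR\Out{r}{\leaf};\\
\quad \node(v,c_1,c_2)\mapsto \mathtt{if}\ s<v\\
\qquad \mathtt{then}\ (\nu u)\big(\Out{r}{\node(v,u,c_2)}\PAR c_1(w').\Out{\spl}{s,w',l,u}\big)\\
\qquad \mathtt{else}\ (\nu u)\big(\Out{l}{\node(v,c_1,u)}\PAR c_2(w').\Out{\spl}{s,w',u,r}\big)\ \}\\[2mm]
!\mrg(a,b,r).\,a(w).\,b(w').\,\tick.\,\mathtt{match}\ (w,w')\ \{\\
\quad (\leaf,\_)\mapsto\Out{r}{w'};\qquad (\_,\leaf)\mapsto\Out{r}{w};\\
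\quad (\node(s,a_1,a_2),\_)\mapsto(\nu b_1b_2r_1r_2)\big(\Out{r}{\node(s,r_1,r_2)}\PAR\Out{\spl}{s,w',b_1,b_2}\\
\qquad\qquad\qquad\qquad\qquad\qquad\quad \PAR\Out{\mrg}{a_1,b_1,r_1}\PAR\Out{\mrg}{a_2,b_2,r_2}\big)\ \}\\[2mm]
\Sort_{\{i\}}(r):=\tick.(\nu c_1c_2)\big(\Out{r}{\node(x_i,c_1,c_2)}\PAR\Out{c_1}{\leaf}\PAR\Out{c_2}{\leaf}\big)\\[1mm]
\Sort_{AB}(r):=\tick.(\nu ab)\big(\Sort_A(a)\PAR\Sort_B(b)\PAR\Out{\mrg}{a,b,r}\big)
\end{array}
\]
\caption{Mergesort with Futures}\label{f:code}
\end{figure}

Every channel other than $\spl$ and $\mrg$ is written once and read at most once, and the servers are available from time $0$. So no reduction disables another, all fair executions perform the same steps at the same times, and we speak of \emph{the} run. Every dependency path contains one tick per constant number of elementary operations. Our span and work therefore agree, up to constant factors, with the depth and work in the unit-cost model of~\cite{BRM99}.

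One choice in the transcription matters. When $s<v$, we hand the result channel $l$ to the recursive call. The functional code can also be read as allocating a fresh future for that result and copying it back. This replaces the \texttt{then} branch by
\begin{equation}\label{e:relay}
(\nu u\,l')\big(\Out{r}{\node(v,u,c_2)}\PAR c_1(w').\Out{\spl}{s,w',l',u}\PAR l'(w'').\tick.\Out{l}{w''}\big),
\end{equation}
and the \texttt{else} branch symmetrically. We call this the variant \emph{with relays}, and we treat it in Theorem~\ref{t:relay}.

\begin{example}[Motivating Example]\label{x:motiv}
Merge the tree with the single key $s$ and a tree whose keys all exceed $s$. The left child of the output root is a leaf at depth $1$, but it is known only after the whole left spine of the second tree has been read. So a specification such as ``depth $d$ is ready by time $t+cd$'' does not survive a merge with only a constant added to $t$. However, this late leaf stands for the interval $(0,s)$, and that interval is contained in the interval of every node it waited for.
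\end{example}

\section{Types with Ranges}\label{s:types}

We now turn this observation into specifications. As in~\cite{BGK21}, the type of a channel says what is sent on it and when, and a server can be used at every value of the indices. We need only upper bounds on absolute times. We define types directly as properties of the run, so the typing rules are lemmas.

\subsection{Ranges}

\begin{definition}[Ranges and Cuts]
A \emph{range} is a nonempty open interval $K\subseteq(0,1)$. For a set $C$ of positions and any set $K\subseteq(0,1)$, let $\first_C(K)$ be the key $x_i\in K$ with the least $i\in C$, if there is one. If $K=(p,q)$ and $v\in K$, put $K_{<v}=(p,v)$ and $K_{>v}=(v,q)$. A \emph{$C$-cut}, written $K\to_C K'$, is a step in which $v=\first_C(K)$ exists and $K'$ is $K_{<v}$ or $K_{>v}$. We call $v$ the key of the cut.
\end{definition}

Let $T(C)$ be the search tree obtained by inserting the keys of $C$ in order of position. The ranges of its nodes and leaves are the ranges reachable from $(0,1)$ by $C$-cuts. We call them the \emph{cells} of $T(C)$. We will often use that
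\begin{equation}\label{e:first}
K'\subseteq K\ \text{ and }\ \first_C(K)\in K'\quad\Longrightarrow\quad\first_C(K')=\first_C(K).
\end{equation}

\subsection{Obligations}

An \emph{obligation} is a function $\varphi$ from ranges to $\mathbb N\cup\{-\infty\}$ that is bounded above. Its maximum is denoted $\|\varphi\|$. We read $\varphi(K)$ as the deadline for any subtree with range $K$.

\begin{definition}[Types]
The following are defined by induction on the number of keys of $C$ in $K$.
\begin{itemize}
\item A channel has type $\Tree(C,K,\varphi)$ if a value of type $\Val(C,K,\varphi)$ is output on it at a time at most $\varphi(K)$.
\item If $C$ has no key in $K$, the only value of type $\Val(C,K,\varphi)$ is $\leaf$. Otherwise these values are the $\node(v,c_1,c_2)$ with $v=\first_C(K)$, $c_1:\Tree(C,K_{<v},\varphi)$ and $c_2:\Tree(C,K_{>v},\varphi)$.
\end{itemize}
\end{definition}

Two subtyping rules follow at once. A type remains valid if $\varphi$ is increased pointwise. It also remains valid if $C$ is replaced by a set that has the same keys in $K$.

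\begin{definition}[Stability]
An obligation $\varphi$ is \emph{$C$-stable} if $\varphi(K')\ge\varphi(K)+2$ whenever $K\to_CK'$.
\end{definition}

Stability is required on all ranges, not only on the cells of $T(C)$. This lets one obligation describe both arguments of a merge and all the intermediate trees.

\subsection{Typing the Servers}

In this subsection $S=AB$, and $\varphi$ is both $A$-stable and $B$-stable. The ticks of a call include those of the calls that it spawns.

\begin{lemma}[Split]\label{l:split}
Let $s=\first_A(K)$ and $w:\Val(B,K,\varphi)$. Suppose that $\Out{\spl}{s,w,l,r}$ is output by time $\varphi(K)+1$. Then $l:\Tree(B,K_{<s},\varphi)$ and $r:\Tree(B,K_{>s},\varphi)$. The call executes finitely many ticks, all ending by time $\|\varphi\|$.
\end{lemma}

\begin{proof}
We use induction on the number of keys of $B$ in $K$. The first tick ends at a time $t\le\varphi(K)+2$. By $A$-stability, $t\le\varphi(K_{<s})$ and $t\le\varphi(K_{>s})$. This settles the case $w=\leaf$.

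Let $w=\node(v,c_1,c_2)$, and assume by symmetry that $s<v$. Put $K'=K_{<v}$. The channel $c_1$ delivers a value of type $\Val(B,K',\varphi)$ by time $\varphi(K')$, and $t\le\varphi(K')$ by $B$-stability. So the recursive call is output by time $\varphi(K')$. Moreover $s=\first_A(K')$ by~\eqref{e:first}. Since $K'_{<s}=K_{<s}$ and $K'_{>s}=(s,v)$, the induction hypothesis gives $l:\Tree(B,K_{<s},\varphi)$ and $u:\Tree(B,(s,v),\varphi)$.

Finally, $v=\first_B(K_{>s})$ by~\eqref{e:first}, and $v$ divides $K_{>s}$ into $(s,v)$ and $K_{>v}$. Hence $\node(v,u,c_2)$ has type $\Val(B,K_{>s},\varphi)$. It is output on $r$ at time $t\le\varphi(K_{>s})$.
\end{proof}

The guarantee uses the same obligation as the assumption. So any number of successive splits can be applied without loss, even when they bring deep nodes to the root.

\begin{lemma}[Merge]\label{l:merge}
Let $a:\Tree(A,K,\varphi)$ and $b:\Tree(B,K,\varphi)$. Suppose that $\Out{\mrg}{a,b,r}$ is output by time $\varphi(K)$. Then $r:\Tree(S,K,\varphi+1)$. The call executes finitely many ticks, all ending by time $\|\varphi\|+1$.
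\end{lemma}

\begin{proof}
We use induction on the number of keys of $S$ in $K$. The first tick ends at a time $t\le\varphi(K)+1$. If one argument is a leaf, then the other block has the same keys in $K$ as $S$, and we conclude by subtyping.

Otherwise $s=\first_A(K)=\first_S(K)$. Lemma~\ref{l:split} gives $b_1:\Tree(B,K_{<s},\varphi)$ and $b_2:\Tree(B,K_{>s},\varphi)$. The two recursive calls are output at time $t$, which is at most $\varphi(K_{<s})$ and $\varphi(K_{>s})$ by $A$-stability. By induction, $r_1:\Tree(S,K_{<s},\varphi+1)$ and $r_2:\Tree(S,K_{>s},\varphi+1)$. The value $\node(s,r_1,r_2)$ is output at time $t$, as required.
\end{proof}

\section{Soundness and Examples}\label{s:sound}

\subsection{Cut Sequences and Soundness}

To type the whole program, we need for each block an obligation that is stable for its two children and dominates their obligations. We obtain it by counting cuts.

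\begin{definition}[Cut Sequences]
A \emph{cut sequence} of a block $S$, of length $m\ge0$, is a sequence
\[
(0,1)=K_0\to_{C_1}K_1\to_{C_2}\cdots\to_{C_m}K_m
\]
in which $C_1,\dots,C_m$ are blocks whose parents satisfy $P_1\subseteq P_2\subseteq\dots\subseteq P_m\subseteq S$. Let $\lambda_S(K)$ be the largest length of a cut sequence of $S$ with $K_m\supseteq K$. Let $\Lambda$ be the largest length of a cut sequence of the root.
\end{definition}

The keys of the cuts in a sequence are distinct, so $0\le\lambda_S\le\Lambda\le n$.

\begin{lemma}\label{l:lambda}
If $S=AB$, then $\lambda_S\ge\max(\lambda_A,\lambda_B)$, and $2\lambda_S$ is $A$-stable and $B$-stable.
\end{lemma}

\begin{proof}
A cut sequence of $A$ or of $B$ is also one of $S$. Now let $K\to_CK'$ with $C\in\{A,B\}$, and take a cut sequence of $S$ of length $\lambda_S(K)$ that ends in some $J\supseteq K$. The key $u=\first_C(J)$ exists, because $C$ has a key in $K$. If $u\in K$, then $u=\first_C(K)$, so $J_{<u}$ or $J_{>u}$ contains $K'$. If $u\notin K$, then one of them contains all of $K$. In both cases one more $C$-cut gives a cut sequence of $S$ whose last range contains $K'$.
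\end{proof}

\begin{theorem}[Soundness]\label{t:sound}
On every input, the program terminates, outputs $T(\{1,\dots,n\})$, and has span at most $2h+1+2\Lambda$.
\end{theorem}

\begin{proof}
Let $h_S$ be the height of the subtree rooted at $S$, and put $\varphi_S=h+1+h_S+2\lambda_S$. We show by induction that the result channel of $\Sort_S$ has type $\Tree(S,(0,1),\varphi_S)$.

The first tick of $\Sort_S$ ends by time $h+1$, which proves the claim for a leaf. Let $S=AB$ and $\psi=\varphi_S-1$. By Lemma~\ref{l:lambda}, $\psi$ is $A$-stable and $B$-stable, and $\psi\ge\max(\varphi_A,\varphi_B)\ge h+1$. So Lemma~\ref{l:merge} applies with $\psi$. It proves the claim, and shows that the ticks of this merge end by time $\|\varphi_S\|\le2h+1+2\Lambda$.
\end{proof}

\subsection{The Span on a Random Order}

A uniformly random order is obtained by drawing $x_1,\dots,x_n$ independently and uniformly from $(0,1)$, and we do so from now on. The point of the next proof is that a cut by \emph{any} block shrinks the current range by a fresh uniform factor. All levels of the merge tree therefore share a single budget of $O(\log n)$ cuts.

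\begin{lemma}\label{l:tail}
For every integer $k\ge0$, we have $\Pr[\Lambda\ge k]\le n^{16}\,2^{h-k}$.
\end{lemma}

\begin{proof}
For $k<15$ the bound exceeds $1$, so let $m=k-15\ge0$. If $\Lambda\ge k$, then some cut sequence of length $m$ ends in a range that contains at least $15$ keys.

The \emph{pattern} of a cut sequence lists, for each cut, the block $C_t$ and the side that is kept. The parents $P_t$ lie on a path from a leaf to the root. There are $n$ such paths, and each has at most $h$ internal nodes. On a given path there are at most $\binom{m+h-1}{m}\le2^{m+h}$ choices for $P_1\subseteq\dots\subseteq P_m$. Each cut then has two choices of child and two choices of side. So there are at most $n2^h8^m$ patterns of length $m$.

Fix a pattern, and reveal keys as follows. At step $t$, go through the positions of $C_t$ whose keys are not yet revealed, in increasing order, until a key falls in $K_{t-1}$. Cut there and keep the prescribed side, which is $K_t$. If no key falls in $K_{t-1}$, the pattern fails, and we set $|K_t|=\dots=|K_m|=0$.

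By induction, no key revealed up to step $t$ lies in $K_t$. Hence the key found at step $t$ is $\first_{C_t}(K_{t-1})$, and the procedure builds the only cut sequence with this pattern, if there is one. Given what has been revealed, the other keys are independent and uniform on $(0,1)$. So, given the earlier steps and the success of step $t$, the key found is uniform on $K_{t-1}$, and $|K_t|/|K_{t-1}|$ is uniform on $(0,1)$. A uniform variable has $15$th moment $1/16$, and therefore
\[
\EE\,|K_m|^{15}\le16^{-m}.
\]
Only unrevealed keys can lie in $K_m$. Given the $m$ steps, the probability that at least $15$ of them do is at most $n^{15}|K_m|^{15}/15!$. Summing over the patterns gives
\[
\Pr[\Lambda\ge k]\le n2^h8^m\cdot\frac{n^{15}}{15!}\,16^{-m}=n^{16}\,2^{h-k}\,\frac{2^{15}}{15!}\le n^{16}\,2^{h-k}.\qedhere
\]
\end{proof}

We can now prove the conjecture.

\begin{theorem}[Main Theorem]\label{t:main}
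Fix a merge tree of height $h$, and let the $n$ keys be in uniformly random order. For every $t\ge0$, the span is at most
\[
4h+32\lg n+1+2t
\]
with probability at least $1-2^{-t}$. For the usual mergesort, the span is always at least $\lg n$, and its expectation is at most $36\lg n+8$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:tail}, $\Pr[\Lambda>h+16\lg n+t]\le2^{-t}$. Theorem~\ref{t:sound} then gives the tail bound. Integrating over $t$ bounds the expected span by $4h+32\lg n+1+2/\ln2$, which is at most $36\lg n+8$ when $h=\lceil\lg n\rceil$. The ticks of the processes $\Sort_S$ alone reach time $h+1\ge\lg n$.
\end{proof}

Relays need a further argument. A message from deep in a split must climb back through calls whose keys lie outside its range, and cut sequences do not count those keys. Appendix~\ref{a:relay} proves that the total cost of these climbs along a dependency path is still logarithmic.

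\begin{theorem}[Relays]\label{t:relay}
There is an absolute constant $c$ with the following property. For every merge tree of height $h$ and every integer $t\ge0$, the variant with relays has span at most $c(h+t)$ with probability at least $1-2^{-t}$ on a uniformly random order. For the usual mergesort, its expected span is therefore $\Theta(\log n)$.
\end{theorem}

The algorithm is also work-optimal (Appendix~\ref{a:work}). Let $H_n$ denote the $n$th harmonic number.

\begin{proposition}[Work]\label{p:work}
For every merge tree, with or without relays, the expected number of comparisons on a uniformly random order is $2(n+1)H_n-4n$. The expected work is $O(n\log n)$.
\end{proposition}

\subsection{Examples}

Some randomness is needed. On an increasing input, every $T(A)$ is a path, and the last merge of the usual mergesort makes $\Omega(n)$ nested calls. The algorithm can, however, shuffle its own input by first sorting random tags (Appendix~\ref{a:shuffle}).

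\begin{corollary}[Arbitrary Inputs]\label{c:any}
There is a randomized program that sorts any $n$ distinct keys, given at the leaves of a balanced tree, with expected work $O(n\log n)$. For every $t\ge0$, its span is $O(\log n+t)$ with probability at least $1-2^{-t}$. It uses only records of constant size and futures that are written once and read at most once.
\end{corollary}

A more familiar remedy is to use treaps~\cite{SA96}, whose pipelined union has expected logarithmic span on all inputs~\cite{BRM99}. The next two examples show what this achieves.

\begin{example}[Treaps on a Random Order]
Give the positions distinct priorities, independent of the keys. Change $\mrg$ so that the root of higher priority is kept and the other tree is split by it. Redefine $\first_C(K)$ as the key of $C$ in $K$ with the highest priority. Lemma~\ref{l:split} is symmetric in $A$ and $B$, so the proof of Lemma~\ref{l:merge} covers the new case. In Lemma~\ref{l:tail}, we reveal the keys of a block by decreasing priority. Nothing else changes, so Theorem~\ref{t:main} also holds for mergesort by treap union.
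\end{example}

\begin{example}[Treaps on a Sorted Input]
Now let $n=2^h$, use the usual merge tree, and take increasing keys with uniformly random priorities. We show that mergesort by treap union has expected span $\Omega(\log^2n)$.

Let $d(S)$ be the number of nodes on the left spine of the output for $S$. Let $\tau_0,\dots,\tau_{d(S)}$ be the times at which these nodes and the final leaf are output, and put $\mu(S)=\max_i(\tau_i+d(S)-i)$.

Consider the merge for $S=AB$. A single chain of calls reads the left spine of $B$ in order, with a tick after each read. It consists of merges while the nodes of $B$ have the higher priority, and of splits afterwards. It therefore reads the final leaf no earlier than $\mu(B)$. If this leaf is read by a merge, the root of $A$ is output only then. If it is read by a split, the left child of the root of $A$ waits for it. The left spine of $S$ ends with that of $A$, so in both cases
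\[
\mu(S)\ge\mu(B)+d(A)-1.
\]
We have $\EE\,d(A)=H_{|A|}$, and the span is at least $\mu$ of the right child of the root. So the expected span is at least $\sum_{k=0}^{h-2}(H_{2^k}-1)=\Omega(\log^2n)$.
\end{example}

\section{Related Work}\label{s:related}

The closest work is that of Blelloch and Reid-Miller~\cite{BRM99}, to whom the algorithm and the conjecture are due. They also attach time stamps to nodes and propagate bounds on them through splits. Their bounds are linear in heights, which suits a single merge or treap operation. Example~\ref{x:motiv} indicates why it is hard to compose such bounds over $\lg n$ levels. Indexing the deadlines by ranges is what makes the composition possible here.

The timed semantics comes from Baillot and Ghyselen~\cite{BG21}. Rely-guarantee reasoning on the timing of each channel, parametrized by sizes, comes from Baillot, Ghyselen and Kobayashi~\cite{BGK21}. Their system is syntactic, has integer indices, and handles channels with many users. Ours is semantic and restricted to futures, but its deadlines are arbitrary functions of a range and may depend on the input. Other formal methods for span include temporal session types~\cite{DHP18} and separation logic with span credits~\cite{MWT26}.

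Sorting in logarithmic time on a synchronous PRAM is classical~\cite{AKS83,Cole88}; see~\cite{SPS26} for a recent algorithm. When threads are asynchronous and fork two at a time, a step-by-step simulation of Cole's algorithm has span $O(\log^2n)$~\cite{BFGS20}. In that setting, Cole and Ramachandran~\cite{CR17} obtain span $O(\log n\log\log n)$ deterministically. Blelloch, Fineman, Gu and Sun~\cite{BFGS20} and Ahmad et al.~\cite{Ahmad20} obtain $O(\log n)$ with high probability. These last two algorithms are sample sorts in which threads compete for array cells, by test-and-set or by concurrent writes. For pointer-based programs with bounded contention, Lim~\cite{Lim19} gives a pipelined merge of logarithmic span and a deterministic mergesort of span $O(\log^2n)$. Corollary~\ref{c:any} matches the randomized bounds of~\cite{BFGS20} without arrays or races.

Our probabilistic tools have well-known ancestors. Products of uniform variables underlie Devroye's analysis of the height of random search trees~\cite{Devroye86}. A union bound over encoded critical paths is a delay sequence argument, as used in packet routing~\cite{Upfal84}. Bounds of a similar flavour control the dependence depth of randomized incremental algorithms~\cite{BGSS20}.

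\section{Conclusion}

We gave each future of a pipelined mergesort a deadline indexed by its range of keys. With this index, splitting and merging have simple rely-guarantee specifications, and the span is bounded by the length of a sequence of nested cuts. This proves the conjecture of Blelloch and Reid-Miller with the optimal bound $\Theta(\log n)$, under both readings of their code.

Our logarithmic bounds rely on a random order or a random shuffle, and we have not optimized the constants. It would be interesting to find the exact leading constant, and to capture range-indexed obligations in a syntactic type system.

\appendix
\section*{Appendix}

\section{Work and Arbitrary Inputs}

\subsection{Proof of Proposition~\ref{p:work}}\label{a:work}

Consider the merge for $S=AB$. Let $s$ be the $i$th key of $A$ and $v$ the $j$th key of $B$, counted by position. The key $s$ is used to split the tree formed by the keys of $B$ in the cell of $s$ in $T(A)$, unless that tree is empty. The key $v$ lies in this cell exactly when no earlier key of $A$ is between $s$ and $v$. In that case, the split visits $v$ exactly when no earlier key of $B$ is between them.

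So $s$ and $v$ are compared, once, exactly when they are adjacent in sorted order among the first $i$ keys of $A$ and the first $j$ keys of $B$. This has probability $2/(i+j)$. Substituting $|A|+1-i$ for $i$, the expected number of comparisons in this merge is
\[
\sum_{i\le|A|}\ \sum_{j\le|B|}\frac2{i+j}=\sum_{k\in A}\ \sum_{k'\in B}\frac2{k'-k+1}.
\]
Every pair of positions $k<k'$ is separated by exactly one merge. The total is thus $\sum_{k<k'}2/(k'-k+1)=2(n+1)H_n-4n$.

Let $N$ be the number of comparisons. Each call to $\mrg$ that reaches its third case starts a split with at least one comparison. Hence there are at most $n-1+2N$ calls to $\mrg$, at most $2N$ calls to $\spl$, and at most $N$ relays. With the $2n-1$ ticks of the processes $\Sort_S$, the work is at most $3n+5N$. \qed

\subsection{Proof of Corollary~\ref{c:any}}\label{a:shuffle}

The program has four phases.
\begin{enumerate}
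\item Attach an independent uniform tag in $(0,1)$ to each item, and sort by tags, using the input tree as merge tree. In the resulting tree $R$, the items appear from left to right in uniformly random order.
\item Replace the tags by their ranks $1,\dots,n$, using one traversal to compute subtree sizes and another to compute ranks.
\item Build a balanced search tree $Q$ on the separators $\frac32,\frac52,\dots,n-\frac12$, and merge $Q$ with $R$. The result is $Q$ with one item in place of each leaf.
\item Sort the items by their keys, using this result as merge tree.
\end{enumerate}

Let $\Lambda$ refer to the first phase. Every branch of $R$ is a cut sequence, so $R$ has height at most $\Lambda$. The second phase therefore has span $O(\Lambda)$ and work $O(n)$.

For the third phase, note that every search tree has the form $T(C)$, by listing its keys in preorder and rescaling them into $(0,1)$. Let $t_0$ be a time by which $Q$ and $R$ are complete and the merge has been called. For $X\in\{Q,R\}$, let $d_X(K)$ be the depth of the deepest cell of $X$ that contains $K$. By the argument of Lemma~\ref{l:lambda}, the obligation $t_0+2d_Q+2d_R$ is stable for both trees. Lemma~\ref{l:merge} then shows that this phase adds $O(\log n+\Lambda)$ to the span. Each separator is compared with at most $\Lambda$ ranks, so its work is $O(n\Lambda)$.

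In the last phase, the shape of the merge tree depends only on $n$, and the order of its leaves is uniform. We conclude by applying Theorem~\ref{t:sound}, Lemma~\ref{l:tail} and Proposition~\ref{p:work} to the first and last phases. \qed

Real tags are only a convenience. With tags of $\lceil\kappa\lg n\rceil$ bits, a tie has probability at most $n^{2-\kappa}$, and the order is uniform given that there is no tie. If ties are broken by position, the span is always $O(n)$ and the work is always $O(n^2)$. So $\kappa=4$ preserves both expectations.

\section{Proof of Theorem~\ref{t:relay} (Relays)}\label{a:relay}

We first charge the relays to cuts, by giving the cuts weights. We then bound the total weight by a number of records, and finally count those records.

\subsection{Weighted Cuts}

Fix $S=AB$. For an $A$-cut from $(p,q)$ to $(p,s)$, let $F$ be the set of keys $v\ge q$ such that
\[
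v=\first_B((p,v])\qquad\text{and}\qquad s=\first_A((p,v]).
\]
Define $F$ symmetrically for an $A$-cut from $(p,q)$ to $(s,q)$, and let $F=\emptyset$ for a $B$-cut. The \emph{weight} of a cut is $2+|F|$. An obligation is \emph{strongly stable} for $S$ if every $A$-cut and every $B$-cut increases it by at least the weight of the cut.

\begin{lemma}\label{l:strong}
For strongly stable $\varphi$, Lemmas~\ref{l:split} and~\ref{l:merge} hold for the variant with relays.
\end{lemma}

\begin{proof}
The successive calls of one split read only channels of its input, so relays do not affect them. As in Lemma~\ref{l:split}, they have ranges $K^1\supset K^2\supset\cdots$, with $s=\first_A(K^i)$, and call $i$ ends its tick by time $\varphi(K^i)+2$. The result trees are the same as before. Each of their messages is either inherited from the input, with its range unchanged, or sent by some call $i$, with range $K^i_{<s}$ or $K^i_{>s}$.

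By symmetry, consider a message sent by call $i$ with range $(p,s)$, where $K^i=(p,q)$. It passes through one relay for each call in the maximal run of calls just before $i$ that took the branch $s<v$. These relays are already waiting when it is sent. Each call in the run has a range with left end $p$, and its key $v$ satisfies $v\ge q$. That range contains $(p,v]$, which contains $s$ and $v$. By~\eqref{e:first}, $v$ belongs to the set $F$ of the cut $(p,q)\to_A(p,s)$. So the message arrives by time $\varphi(K^i)+2+|F|\le\varphi((p,s))$.

This proves Lemma~\ref{l:split} for the variant. The proof of Lemma~\ref{l:merge} is unchanged.
\end{proof}

We define an obligation $\Phi_S$ for each block $S$, equal to $-\infty$ outside the cells of $T(S)$. For a leaf, it equals $h+1$ on the three cells. For $S=AB$, let $\psi_S(K)$ be the maximum of
\[
\Phi_C(J)+(\text{total weight of the cuts})
\]
over all $C\in\{A,B\}$, all cells $J$ of $T(C)$, and all sequences, possibly empty, of $A$-cuts and $B$-cuts from $J$ to $K$. If there is no such choice, $\psi_S(K)=-\infty$. Put $\Phi_S=\psi_S+1$ on the cells of $T(S)$.

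The obligation $\psi_S$ is strongly stable and dominates $\Phi_A$ and $\Phi_B$. By Lemma~\ref{l:strong} and induction, the result of $\Sort_S$ has type $\Tree(S,(0,1),\Phi_S)$, and the span is at most $1+\max_S\|\psi_S\|$. Unfolding the maxima gives the following.

\begin{lemma}\label{l:chain}
There are blocks $S_0\subset\dots\subset S_g$, with $g\le h$, and ranges $K_0\supseteq\dots\supseteq K_g$ such that:
\begin{itemize}
\item $S_0$ is a leaf, and $S_\ell=A_\ell B_\ell$ is the parent of $S_{\ell-1}$;
\item $K_\ell$ is a cell of $T(S_\ell)$ for $\ell<g$;
\item $K_\ell$ is reached from $K_{\ell-1}$ by $A_\ell$-cuts and $B_\ell$-cuts, called the cuts of level $\ell$;
\item the span is at most $2h+1+W$, where $W$ is the total weight of all these cuts.
\end{itemize}
\end{lemma}

\subsection{Records}

Fix such a chain, and a point $z\in K_g$ that is not a key. A cut of the chain is a \emph{right cut} if its key exceeds $z$, so that it moves the right end of the range. Let $W^+$ be the total weight of the right cuts. The other cuts are treated by reflection.

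A key $x>z$ is a \emph{$C$-record} if $x=\first_C((z,x])$. Let $q_\ell$ be the right end of $K_\ell$. We say that level $\ell$ \emph{overhangs} if $S_{\ell-1}=B_\ell$ and $A_\ell$ has a key in $(z,q_{\ell-1})$. In that case, let $\beta_\ell$ be the least $A_\ell$-record that is at least $q_{\ell-1}$, or $1$ if there is none. Otherwise let $\beta_\ell=q_{\ell-1}$.

\begin{lemma}\label{l:records}
Let $\mathcal R$ be the set of keys that are, for some $\ell$, an $A_\ell$-record or a $B_\ell$-record in $[q_\ell,\beta_\ell)$. Then $W^+\le3|\mathcal R|$.
\end{lemma}

\begin{proof}
Consider a right cut of level $\ell$, from $(p,q)$ to $(p,s)$. Its key $s$ is an $A_\ell$-record or a $B_\ell$-record by~\eqref{e:first}, and $q_\ell\le s<q_{\ell-1}\le\beta_\ell$. So $s\in\mathcal R$, and different cuts have different keys. It remains to show that the sets $F$ of the right cuts are disjoint subsets of $\mathcal R$.

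Let $v$ belong to the set $F$ of this cut, which is then an $A_\ell$-cut. The key $v$ is a $B_\ell$-record, and $v>s\ge q_\ell$. We claim that $v<\beta_\ell$. This is clear if $\beta_\ell=1$. Otherwise $\beta_\ell$ is a key of $A_\ell$ whose position precedes that of $s$, for one of two reasons.
\begin{itemize}
\item If $S_{\ell-1}=A_\ell$, then $\beta_\ell$ is an end of the cell $K_{\ell-1}$ of $T(A_\ell)$, and this cell contains $s$.
\item If $S_{\ell-1}=B_\ell$, then $s$ shows that level $\ell$ overhangs. So $\beta_\ell$ is an $A_\ell$-record, and $z<s<\beta_\ell$.
\end{itemize}
Since $s=\first_{A_\ell}((p,v])$, it follows that $\beta_\ell\notin(p,v]$. Hence $v<\beta_\ell$ and $v\in\mathcal R$.

Now consider a later right cut, from $(p',q')$ to $(p',s')$, that is an $A_{\ell'}$-cut of level $\ell'$. Note that $s\in(p',v]$. If $\ell'=\ell$, then $s$ precedes $s'$, so $s'\ne\first_{A_\ell}((p',v])$. If $\ell'>\ell$, then $B_{\ell'}$ is disjoint from $S_\ell$ or contains $S_\ell$. In the first case $v$ is not a key of $B_{\ell'}$. In the second, $s$ is a key of $B_{\ell'}$ that precedes $v$, so $v\ne\first_{B_{\ell'}}((p',v])$. In every case $v$ is not in the set $F$ of the later cut.
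\end{proof}

\subsection{Counting the Records}

Put $L=2h+t+3$ and $\delta=2^{-L}$. Except with probability $3n(n+1)\delta$, the numbers $0,x_1,\dots,x_n,1$ are at distance at least $3\delta$ from each other. The ends of $K_g$ are among these numbers. We can then choose $z\in K_g$ to be a multiple of $\delta$ at distance at least $\delta$ from all of them.

Let $U_j=(z,z+2^{-j})\cap(0,1)$. For $y\in[z+\delta,1]$, the \emph{ring} of $y$ is the $j\in\{1,\dots,L\}$ with $2^{-j}\le y-z<2^{1-j}$. Let $j_\ell$ be the ring of $q_\ell$, so that $j_0\le\dots\le j_g$. Define $G_\ell\ge0$ so that the ring of $\beta_\ell$ is $j_{\ell-1}-G_\ell$. The \emph{profile} of the chain is the tuple
\[
\big(z,\ S_0,\ g,\ (j_\ell)_{0\le\ell\le g},\ (G_\ell)_{1\le\ell\le g}\big).
\]
Apart from the $G_\ell$, there are at most $2^L\cdot n\cdot h\cdot2^{L+h}\le2^{2L+3h}$ choices for a profile. We take two union bounds over profiles. In each, the profile is fixed and only the keys are random.

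\textbf{Long overhangs are unlikely.}
Suppose that $G_\ell\ge1$, and put $i=j_{\ell-1}-G_\ell$. Then level $\ell$ overhangs, so $A_\ell=S_\ell\setminus S_{\ell-1}$. Moreover
\[
q_{\ell-1}<z+2^{1-j_{\ell-1}}\le z+2^{-i}\le\beta_\ell\le1.
\]
So $U_i$ has length $2^{-i}$, and $\first_{A_\ell}(U_i)$ exists. This key is an $A_\ell$-record below $\beta_\ell$. It is therefore below $q_{\ell-1}$, and lies in $U_{j_{\ell-1}-1}$.

For a fixed profile, the probability that $\first_{A_\ell}(U_i)$ exists and lies in $U_{j_{\ell-1}-1}$ is at most $2^{1-G_\ell}$. The sets $S_\ell\setminus S_{\ell-1}$ are disjoint, so these events are independent for different $\ell$. Put $G=15(L+h)$. The probability that the chain has $\sum_\ell G_\ell>G$ is at most
\[
2^{2L+3h}\Big(\frac34\Big)^{G}\bigg(\sum_{k\ge0}2^{1-k}\Big(\frac43\Big)^k\bigg)^{h}
=2^{2L+3h}\Big(\frac34\Big)^{G}6^h\le\delta,
\]
because $(3/4)^{15}<2^{-6}$.

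\textbf{The remaining profiles have few records.}
Fix a profile with $\sum_\ell G_\ell\le G$. There are at most $2^{2L+3h}\,2^{G+h}$ of them. For each ring $j$, let $\mathcal B_j$ be the family of the blocks $A_\ell$ and $B_\ell$ with $j_{\ell-1}-G_\ell\le j\le j_\ell$. Then
\[
M:=\sum_j|\mathcal B_j|\le2\sum_\ell(j_\ell-j_{\ell-1}+G_\ell+1)\le2(L+G+h)=32(L+h).
\]
For $C\in\mathcal B_j$, let $C^\circ$ be $C$ minus all the members of $\mathcal B_j$ strictly contained in it. Any two blocks are nested or disjoint, so for a given $j$ the sets $C^\circ$ are pairwise disjoint.

If the chain has this profile, every key of $\mathcal R$ in ring $j$ is a record of some member of $\mathcal B_j$. A record of a set is also a record of each subset that contains its position. So this key is a $C^\circ$-record, where $C$ is the smallest member of $\mathcal B_j$ containing its position. Let $X_{j,C}$ be the number of keys of $C^\circ$ in $U_{j-1}\setminus U_j$ that precede every key of $C^\circ$ in $U_j$. It follows that
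\[
|\mathcal R|\le X:=\sum_{j=1}^L\ \sum_{C\in\mathcal B_j}X_{j,C}.
\]

Let $\mathcal F_j$ reveal which positions have their key outside $U_{j-1}$, together with the values of those keys. These $\sigma$-algebras increase with $j$, and $X_{j,C}$ is $\mathcal F_{j+1}$-measurable. Given $\mathcal F_j$, the other keys are independent and uniform on $U_{j-1}$, and each lies in $U_j$ with probability at least $1/2$. Hence the $X_{j,C}$ for $C\in\mathcal B_j$ are conditionally independent, with $\Pr[X_{j,C}\ge k\mid\mathcal F_j]\le2^{-k}$. This gives
\[
\EE\big[(3/2)^{X_{j,C}}\bigm|\mathcal F_j\big]\le1+\frac13\sum_{k\ge1}(3/4)^k=2.
\]
Conditioning successively on $\mathcal F_L,\dots,\mathcal F_1$ yields $\EE\,(3/2)^X\le2^M$. Put $Y=102(L+h)$. By Markov's inequality, the probability that $X>Y$ for some such profile is at most
\[
2^{2L+3h}\,2^{G+h}\,2^{32(L+h)}\,(2/3)^Y\le2^{49L+51h}\,2^{-51(L+h)}\le\delta.
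\]

\textbf{End of the proof.}
By Lemma~\ref{l:records}, $W^+\le3Y$ outside the bad events above. The reflection $x\mapsto1-x$ preserves the distribution of the keys and the multiples of $\delta$. So the other cuts also have total weight at most $3Y$, outside a further event of probability $2\delta$. The total failure probability is at most
\[
(3n(n+1)+4)\,\delta\le8n^2\,2^{-2h-t-3}\le2^{-t}.
\]
Outside this event, Lemma~\ref{l:chain} bounds the span by $2h+1+612(L+h)$, which is $O(h+t)$. Summing the tail over $t$ gives expected span $O(h)$, and the span is always at least $h+1$. \qed

\end{document}
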